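# Universal embeddings of Lie incidence geometries: Weyl modules and derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Weyl module affords the universal projective embedding of a Lie incidence geometry, apart from type $G_2$ and some small fields and characteristics. Outside a short classical list, this happens exactly when the field has no nonzero derivation. In characteristic zero and finite transcendence degree, we identify the universal cover with a local Weyl module of a current algebra. For orthogonal Grassmannians we show that the Weyl embeddings of $B_{n,k}(K)$, $k<n$, are all universal if and only if $K$ has no nonzero derivation and $K\ne\mathbb F_2$.

## 1. Introduction

Let $G$ be a split, simply connected, almost simple group of type $X_n$ over a field $K$. Throughout, $n\ge2$, $X_n\neq G_2$, and nodes are numbered as in Bourbaki. A nonempty set $J$ of nodes defines the point-line geometry $\Gamma=X_{n,J}(K)$, whose points are the flags of type $J$ in the building of $G$. It has a *Weyl embedding* in the Weyl module $V=V(\lambda)$, where $\lambda=\sum_{j\in J}\omega_j$.

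By Ronan [R], this embedding has a universal cover $M\to V$. The embedding is *relatively universal* if $M=V$. When $|J|=1$, the theorem of Kasikova and Shult ([KS]; see [P2, §2]) shows that $M$ covers every projective embedding of $\Gamma$. In that case $\dim M$ is the *embedding rank* of $\Gamma$.

**Problem.** When is $M=V$?

The question goes back to the presentations of modules studied by Ronan and Smith [RS]. It is posed for orthogonal Grassmannians in [CGP1, §1.2], and in general by Pasini in [P2, §2].

### Previous results

Let $\Omega=\Omega_{K/\mathbb Z}$ be the space of Kähler differentials. It vanishes exactly when $K$ has no nonzero derivation, that is, when $K$ is algebraic over $\mathbb Q$ or perfect of positive characteristic.

1. We have $M=V$ for
$$A_{n,k},\ B_{n,1},\ B_{n,n},\ C_{n,k},\ D_{n,1},\ D_{n,n-1},\ D_{n,n},\ E_{6,1},\ E_{6,6},\ E_{7,7},\ F_{4,4},\tag{L}$$
assuming $\operatorname{char}K\ne2$ if the diagram has a double bond. See [RS], [Bl], [DSV] and the survey in [P2, §2].
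2. For long-root geometries not of type $C_n$, we have $M=V$ if $\Omega=0$ (Smith–Völklein [SV], Völklein [V]).
3. For $A_{n,\{1,n\}}$ [CGP3], and for $B_{n,2}$ ($n\ge3$) and $D_{n,2}$ ($n\geq4$) [P2], we have $\dim M=\dim V+\dim\Omega$. In [P2] Pasini leaves open whether anything similar happens outside the long-root geometries.
4. For the Grassmannians of totally singular $3$-spaces of split quadrics of rank at least $4$, we have $M=V$ if $\Omega=0$ and $K\ne\mathbb F_2$ (Cardinali–Pasini [CP]). For a few non-split line Grassmannians see [CGP2].

These results leave open the orthogonal Grassmannians with $4\le k<n$. They also leave open 17 of the 25 single-node geometries of types $E_6,E_7,E_8,F_4$.

### New results

**Theorem A.** Suppose $\Omega=0$, and $\operatorname{char}K\ne2$ if the diagram has a double bond. Then $M=V$ whenever $|K|\ge q_0$, where

- $q_0=3$ if the diagram is simply laced and no two nodes of $J$ are adjacent;
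- $q_0=7$ if $J$ contains both ends of a double bond;
- $q_0=5$ otherwise.

**Theorem B.** Let $K$ be any field, and suppose $\Gamma$ is not in (L). There is a positive root $\beta$ such that $\lambda-\beta$ is dominant and
$$\dim M\ \ge\ \dim V(\lambda)+\dim\Omega\cdot\dim V(\lambda-\beta).$$

So, under the size and characteristic conditions of Theorem A, **$M=V$ if and only if $\Omega=0$ or $\Gamma$ is in (L).** This decides the problem for every single-node geometry of type $A$, $D$ or $E$ over every field other than $\mathbb F_2$. For example, $E_{8,1}(\mathbb F_q)$ has embedding rank $3875$ for all $q>2$, while $E_{8,1}(\mathbb R)$ has infinite embedding rank.

Write $\mathfrak g=\mathfrak n\oplus\mathfrak h\oplus\mathfrak n^+$ for the Lie algebra of $G$, with Chevalley generators $f_i,h_i,e_i$, and put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle\in\{0,1\}$. In characteristic zero, let $R=K[t_1,\dots,t_d]$. The *local Weyl module* $W_d(\lambda)$ is the $\mathfrak g\otimes R$-module generated by $w$ with relations
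$$(\mathfrak n^+\otimes R)w=0,\qquad (h\otimes a)w=a(0)\lambda(h)w\quad(h\in\mathfrak h),\qquad f_i^{\lambda_i+1}w=0 .$$
It is finite-dimensional [FL].

**Theorem C.** If $K$ has finite transcendence degree $d$ over $\mathbb Q$, then $M\cong W_d(\lambda)$, with the twisted action of $G(K)$ described in §5.2. In particular, for $d\ge1$, the geometries $B_{n,k}(K)$ ($k<n$, $N=2n+1$) and $D_{n,k}(K)$ ($k\le n-2$, $N=2n$) have embedding rank
$$\sum_{0\le j\le k/2}\binom{d+j-1}{j}\binom{N}{k-2j}.$$

**Theorem D.** The Weyl embeddings of $B_{n,k}(K)$ are universal for all $1\le k<n$ if and only if $\Omega=0$ and $K\neq\mathbb F_2$. The geometry $B_{4,3}(\mathbb F_2)$ has embedding rank at least $85$, whereas its Weyl module has dimension $84$.

If $\Omega=0$ and $\operatorname{char}K\ne2$, then the Plücker embedding of the $k$-Grassmannian of any nondegenerate quadric of Witt index $n>k$, split or not, is relatively universal.

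### Method

In [P1], Pasini shows that twisting the natural embedding of $A_{n,\{1,n\}}(K)$ by field automorphisms obstructs universality, and he separates the twists by an identity principle for semi-polynomials. An automorphism of $K$ is a $K$-point of the algebra $K\otimes_{\mathbb Z}K$. We use the infinitesimal neighbourhood of the point given by the identity automorphism.

Twisting along this neighbourhood produces covers (§5); for adjoint modules the first-order twist appears in [SV]. Conversely, over an infinite field, $M$ has a finite filtration whose graded space is controlled by this neighbourhood (§3). Over finite fields we pass instead to a Frobenius kernel (§4). The filtrations are in the spirit of Quillen [Q], Lin–Nakano [LN] and Drupieski [D].

## 2. Preliminaries

Let $B\supset T$ be the positive Borel subgroup and its split torus. Let $U$ be the *opposite* unipotent group. For a positive root $\beta$, write $y_\beta(t)=\sum_m t^mf_\beta^{(m)}$ for the elements of the root group $U_\beta\subset U$ belonging to $-\beta$. We abbreviate $y_{\alpha_i}$ to $y_i$.

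For a set $S$ of nodes, $P_S\supset B$ is the parabolic whose Levi subgroup $L_S$ has simple roots $S$. We have $U=U^iU_{\alpha_i}$, where $U^i=\prod_{\beta\ne\alpha_i}U_\beta$ is normalized by $L_i$.

Let $v^+$ be a highest weight vector of $V$. We use three standard facts, for which see [J, II.1–II.2].

**(W1)** A rational $G$-module generated by a $B$-eigenvector of weight $\lambda$ is a quotient of $V$.

**(W2)** The distribution algebra $\operatorname{Dist}(U)$ has basis $\prod_\beta f_\beta^{(m_\beta)}$ and is generated by the $f_i^{(m)}$.

**(W3)** The map $\xi\mapsto(u\mapsto\xi(uv^+))$ identifies $V^*$ with the polynomials $F$ on $U$ such that, for every $i$, $F(uy_i(t))$ has degree at most $\lambda_i$ in $t$. Dually,
$$V=\operatorname{Dist}(U)\Big/\sum_{i,\ m>\lambda_i}\operatorname{Dist}(U)f_i^{(m)}.$$

To see (W3), recall that $V^*$ is the space of sections of a line bundle on $G/B$. The $i$-th degree condition says that a section on the big cell extends to $U^iP_i/B$. The union of these open sets has complement of codimension at least two.

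Let $V_S$ be the sum of the weight spaces $V_{\lambda-\nu}$ with $\nu$ supported on $S$. It is a $P_S$-submodule, and by (W3) it is the Weyl module of $L_S$. In particular $\dim V_i=\lambda_i+1$.

The points of the Weyl embedding are the spaces $Kgv^+$, and its lines are the spaces $gV_j$, for $g\in G(K)$ and $j\in J$. Ronan's cover $M$ is generated by symbols $[x]$, for $x\in G(K)\cdot Kv^+$, subject to the condition that $x\mapsto[x]$ is linear on every line. It is a $K[G(K)]$-module generated by $v=[v^+]$.

The map $M\to V$ is surjective. For infinite $K$ this follows from Zariski density, and for finite $K$ it is part of Lemma 4.1.

The stabilizer of $Kv^+$ is generated by $B(K)$ and the $P_i(K)$ with $i\notin J$. This gives the following universal property.

**(U)** Let $y$ be a vector in a $K[G(K)]$-module $Y$. Suppose that, for every $i$, the assignment $v^+\mapsto y$ extends to a $P_i(K)$-map $V_i\to Y$. Then $v\mapsto y$ extends to a $G(K)$-map $M\to Y$.

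The line relations give
$$(y_i(t)-1)v=t\,(y_i(1)-1)v,\qquad (y_i(1)-1)^{\lambda_i+1}v=0.\tag{1}$$

Moreover,
$$M=K[U(K)]\,v.\tag{2}$$
Indeed, the right side equals $K[U^i(K)]$ applied to the copy of $V_i$ in $M$. It is therefore stable under each $L_i(K)$, and these groups generate $G(K)$.

## 3. Infinite fields

In this section $K$ is infinite, and we identify subgroups of $U$ with their groups of $K$-points. For a subgroup $\mathcal H$, let $I_{\mathcal H}$ be the augmentation ideal of its group algebra, and put $I=I_U$. A vector is *$\mathcal H$-nilpotent* if some power of $I_{\mathcal H}$ kills it. Let $U_{\ge m}$ be generated by the root groups of height at least $m$.

**Lemma 3.1.** Some power of $I$ kills $M$.

*Proof.* **Step 1: $v$ is $U_\beta$-nilpotent for every $\beta$.** We use induction on height. Simple roots are covered by (1).

A non-simple root $\beta$ is a sum of two positive roots. The roots in their span form a system of type $A_2$ or $B_2$. Its simple roots $a,b$, chosen with $|a|\ge|b|$, have smaller height than $\beta$. The group
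$$\mathcal R=\prod_{l\ge0}U_{a+lb}$$
is abelian, has two or three factors, and contains $U_\beta$. Put
$$\mathcal R_t=y_b(t)U_ay_b(t)^{-1}=\Big\{\prod_l y_{a+lb}(\pm st^l):s\in K\Big\}.$$
By the Vandermonde determinant, any three of the $\mathcal R_t$ generate $\mathcal R$. Let $\mathfrak a_t$ be the ideal of the commutative ring $K[\mathcal R]$ generated by $I_{\mathcal R_t}$.

By induction, there is an $e$ with $I_{U_a}^ev=I_{U_b}^ev=0$. Then $\mathfrak a_t^e$ kills $y_b(t)v$. Expanding $\prod_{l=1}^e(y_b(t_l)-1)v=0$ expresses $v$ as a combination of the vectors $y_b(t)v$ with $t\in\Sigma$, where $\Sigma$ is the set of nonempty subset sums of the $t_l$. Hence $\big(\prod_{t\in\Sigma}\mathfrak a_t\big)^e$ kills $v$.

As $K$ is infinite, we can choose two such sets $\Sigma,\Sigma'$ that are disjoint and avoid $0$. A power of the ideal
$$\mathfrak a_0+\prod_{t\in\Sigma}\mathfrak a_t+\prod_{t'\in\Sigma'}\mathfrak a_{t'}$$
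then kills $v$. This ideal contains
$$\prod_{t\in\Sigma,\,t'\in\Sigma'}(\mathfrak a_0+\mathfrak a_t+\mathfrak a_{t'})=I_{\mathcal R}^{|\Sigma||\Sigma'|}.$$
So $v$ is $\mathcal R$-nilpotent, and hence $U_\beta$-nilpotent.

**Step 2: $U_{\ge m}$ acts nilpotently on $M$.** We use descending induction on $m$. Put $\mathcal H=U_{\ge m+1}$ and $\bar M=M/I_{\mathcal H}M$.

On $\bar M$, the root groups of height $m$ commute with $U$. By (2) and Step 1, each acts nilpotently on $\bar M$, so $U_{\ge m}$ does too.

The layer $I_{\mathcal H}^sM/I_{\mathcal H}^{s+1}M$ is an equivariant quotient of $(\mathcal H^{\rm ab})^{\otimes s}\otimes_{\mathbb Z}\bar M$. Since $U$ is nilpotent, it acts nilpotently on $\mathcal H^{\rm ab}$ by conjugation. Hence $U_{\ge m}$ acts nilpotently on every layer. By induction, only finitely many powers $I_{\mathcal H}^sM$ are nonzero. ∎

For the rest of this section, assume $\operatorname{char}K\ne2$ if there is a double bond. Then every nonzero structure constant of the root system is nonzero in $K$. So $(U_{\ge m})$ is the lower central series of $U$, and $U_{\geq m}\subset1+I^m$.

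Let $Y_\beta(t)$ be the class of $y_\beta(t)-1$ in $I^{\operatorname{ht}\beta}/I^{\operatorname{ht}\beta+1}$. It is additive in $t$. By the Chevalley commutator formula, the $Y_\beta(t)$ have the same brackets as the elements $tf_\beta$ of $\mathfrak n$. The algebra $\bigoplus_m I^m/I^{m+1}$ is generated by the $Y_i(t)$.

Put $A=K\otimes_{\mathbb Z}K$, a $K$-algebra through its first factor. Let $\mathfrak m$ be the kernel of the multiplication map $A\to K$. It is spanned by the elements $1\otimes t-t\otimes1$, and $\mathfrak m/\mathfrak m^2=\Omega$. The rule
$$f_\beta\otimes(s\otimes t)\mapsto sY_\beta(t)$$
makes $\operatorname{gr}M=\bigoplus_m I^mM/I^{m+1}M$ a module for $\mathfrak n\otimes_KA$, generated by the class $\bar v$ of $v$.

**Lemma 3.2.** We have $(f_i\otimes\mathfrak m)\bar v=0$ and $f_i^{\lambda_i+1}\bar v=0$. If $c$ is the height of the highest root, then $\mathfrak n\otimes\mathfrak m^c$ kills $\operatorname{gr}M$.

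*Proof.* The first two statements follow from (1). Taking brackets gives $(f_\beta\otimes\mathfrak m^{\operatorname{ht}\beta})\bar v=0$. So the ideal $\mathfrak n\otimes\mathfrak m^c$ kills the generator, and hence the whole module. ∎

**Proof of Theorem A for infinite $K$.** Since $\Omega=0$, we have $\mathfrak m=\mathfrak m^c$. Thus $Y_i(t)=tY_i(1)$ on $\operatorname{gr}M$. The $m$-th layer is spanned by the finitely many vectors $Y_{i_1}(1)\cdots Y_{i_m}(1)\bar v$. By Lemma 3.1, $M$ is finite-dimensional.

For $s\in K^\times$, let $\delta_s$ act on $V_{\lambda-\nu}$ as $s^{\operatorname{ht}\nu}$. It permutes the points and the lines, so it acts on $M$. It fixes $v$ and conjugates $y_i(t)$ to $y_i(st)$. Therefore it acts on the $m$-th layer as $s^m$.

Choose $s$ so that these finitely many powers are distinct. The eigenspaces $M_m$ of $\delta_s$ split the filtration. Since the $\delta_t$ commute, each $\delta_t$ acts on $M_m$ as $t^m$.

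Write $y_i(1)=1+\sum_{e\ge1}E_e$ on $M$, where $E_e$ raises degree by $e$. Conjugating by $\delta_t$ gives
$$y_i(t)=1+\sum_e t^eE_e .$$
So the simple root groups act polynomially.

For each $\beta$, choose an iterated commutator $w_\beta(t)$ of simple root elements with
$$w_\beta(t)\in y_\beta(t)U_{\ge\operatorname{ht}\beta+1}.$$
One entry has parameter $t$ and the others are constant, so $w_\beta(t)$ acts polynomially. The map $(t_\beta)\mapsto\prod w_\beta(t_\beta)$, ordered by height, is unitriangular in root coordinates. Hence it is an isomorphism of varieties onto $U$. It follows that $u\mapsto uv$ is polynomial.

By (1), (2) and (W3), the map $\xi\mapsto(u\mapsto\xi(uv))$ embeds $M^*$ in $V^*$. Therefore $M=V$. ∎

## 4. Finite fields

Let $K=\mathbb F_q$ with $q=p^r$. A subscript $r$ denotes the $r$-th Frobenius kernel. The algebra $D=\operatorname{Dist}(U_r)$ has basis $\prod f_\beta^{(m_\beta)}$ with $0\le m_\beta<q$. Define
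$$\widetilde V=D\Big/\sum_{i,\ \lambda_i<m<q}Df_i^{(m)} .$$
Let $z$ be the class of $1$, and let $\pi:\widetilde V\to V$ be the $D$-map sending $z$ to $v^+$.

**Lemma 4.1.** For every $q$ and every type, $M\to V$ is surjective and $\dim M\le\dim\widetilde V$.

*Proof.* Use the coordinates $u=\prod y_\beta(t_\beta)$, and give $t_\beta$ degree $\operatorname{ht}\beta$. The group law is homogeneous for this grading.

Every function on $U(K)$ is represented by a unique *reduced* polynomial, in which all exponents are less than $q$. Replacing $t_\beta^q$ by $t_\beta$ lowers the degree. So if $\deg F\le m$, the degree $m$ part of the reduction of $F$ is the image of the degree $m$ part of $F$ in $K[t_\beta]/(t_\beta^q)=D^*$. The same holds on $U\times\mathbb A^1$, with $\deg t=1$.

By (1) and (2), $M^*$ is a space of functions $F$ on $U(K)$ for which the reduction of $F(uy_i(t))$ has $t$-degree at most $\lambda_i$. Let $\bar F$ be the top-degree part of the reduced polynomial of such an $F$. Then $\bar F(uy_i(t))$ has $t$-degree at most $\lambda_i$ modulo $(t_\beta^q,t^q)$. This says that $\bar F$ vanishes on $Df_i^{(m)}$ for $\lambda_i<m<q$. The top-degree parts span a space of dimension $\dim M^*$, which proves the inequality.

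The space $Dv^+=\operatorname{Dist}(U^i_r)V_i$ is stable under each algebraic group $L_i$, so it equals $V$. Let $0\ne\xi\in V^*$. The top-degree part of $u\mapsto\xi(uv^+)$ is $u\mapsto\xi'(uv^+)$, where $\xi'$ is a nonzero homogeneous component of $\xi$. Its image in $D^*$ is nonzero because $Dv^+=V$. Hence $\xi$ does not vanish on $U(K)v^+$, which proves surjectivity. ∎

Now assume the hypotheses of Theorem A. It remains to show that $\dim\widetilde V\le\dim V$. For this we extend scalars to $\bar K$.

Put $\mathcal D=\operatorname{Dist}(G_r)$ and $\mathcal D_S=\operatorname{Dist}((P_S)_r)$. Identify $D$ with $\mathcal D\otimes_{\operatorname{Dist}(B_r)}\lambda$. The span of the $f_i^{(m)}$ with $\lambda_i<m<q$ is the kernel of the $\mathcal D_i$-map $\mathcal D_i\otimes_{\operatorname{Dist}(B_r)}\lambda\to V_i$, so it is $\operatorname{Dist}(B_r)$-stable. Consequently:

- $\widetilde V$ is a $\mathcal D$-module, and $\pi$ is a $\mathcal D$-map;
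- the annihilator of $z$ in $\mathcal D$ is generated, as a left ideal, by its intersections with the $\mathcal D_j$.

Let $\widetilde V_S=\mathcal D_Sz$. It is the sum of the $T$-weight spaces $\widetilde V_{\lambda-\nu}$ with $\nu$ supported on $S$.

**Lemma 4.2.** For $|S|\le2$, the map $\pi:\widetilde V_S\to V_S$ is bijective.

*Proof.* This is clear for $|S|=1$, so let $S=\{i,j\}$. Call $\nu=m_i\alpha_i+m_j\alpha_j$ *small* if $0\le m_i,m_j<q$. In a small weight $-\nu$, the algebras $D$ and $\operatorname{Dist}(U)$ coincide, and so do the left ideals defining $\widetilde V$ and $V$. Hence $\pi$ is bijective in weight $\lambda-\nu$.

The algebra $D\cap\mathcal D_S$ is generated by the $f_\beta^{(m)}$ with $\beta$ supported on $S$ and $m\le q/p$. The coefficients of such a root $\beta$ are less than $p$, so $m\beta$ is small. By (W2), the algebra is generated by the $f_i^{(m)},f_j^{(m)}$ with $m<q$, and hence by those with $m\le q/p$.

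If $\lambda-\nu$ is a weight of $V_S$, the coefficients of $\nu$ are at most
$$c_S=1,\qquad c_S=\lambda_i+\lambda_j,\qquad c_S=2(\lambda_i+\lambda_j)$$
for $S$ of type $A_1\times A_1$, $A_2$, $B_2$ respectively. The hypotheses of Theorem A give $c_S+q/p<q$ in every case.

So the generators map each nonzero small weight space into a small weight space. The sum of the small weight spaces is therefore all of $\widetilde V_S$. All weights of $V_S$ are small as well, and the lemma follows. ∎

Let $\phi_S:V_S\to\widetilde V_S$ be the inverse $\mathcal D_S$-isomorphisms. They are compatible with inclusions among the sets $S$.

**Proposition 4.3.** $\widetilde V$ is a quotient of $V$.

*Proof.* **Step 1: each $P_i$ acts on $\widetilde V$.** For $g\in P_i(\bar K)$, define
$$\tilde g(az)=\operatorname{Ad}(g)(a)\,\phi_i(gv^+)\qquad(a\in\mathcal D).$$
To check that this is well defined, it suffices to take $a\in\mathcal D_j$ with $az=0$. With $S=\{i,j\}$ we have $\operatorname{Ad}(g)(a)\in\mathcal D_S$, and
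$$\operatorname{Ad}(g)(a)\,\phi_S(gv^+)=\phi_S(gav^+)=0 .$$

Let $P_i$ act on $\mathcal D\otimes_{\mathcal D_i}V_i$ by conjugation on the first factor and naturally on the second. The surjection $a\otimes x\mapsto a\phi_i(x)$ intertwines $g$ with $\tilde g$. So $g\mapsto\tilde g$ is a rational representation of $P_i$.

The Frobenius kernel $(P_i)_r$ acts on this tensor product by left multiplication. Hence the new action of $\mathcal D_i$ on $\widetilde V$ agrees with the original one. The actions of the various $P_i$ agree on $B$.

**Step 2: $\mathcal E=\operatorname{End}_{\mathcal D}\widetilde V$ consists of scalars.** Each $P_i$ acts on $\mathcal E$ by conjugation, so the set of $T$-weights of $\mathcal E$ is stable under the Weyl group. An endomorphism is determined by its value at $z$. So every weight of $\mathcal E$ is a nonpositive combination of simple roots.

Every Weyl group orbit contains a dominant weight, and a dominant weight of this form is zero. Thus $\mathcal E$ has only the weight $0$. It follows that $\mathcal Ez\subset\widetilde V_\lambda=\bar Kz$.

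**Step 3: the actions glue.** Suppose $g_1\cdots g_s=1$, with each $g_l$ in some $P_i(\bar K)$. Then $\tilde g_1\cdots\tilde g_s$ lies in $\mathcal E$, so it is a scalar. Since $\pi\tilde g_l=g_l\pi$ and $\pi\neq0$, this scalar is $1$. The $P_i(\bar K)$ generate $G(\bar K)$, so we obtain an action of $G(\bar K)$.

Every root group is conjugate to a simple root group. The action is therefore a morphism on the big cell, and hence rational.

The $G$-submodule generated by $z$ is stable under the $\mathcal D_i$ and their conjugates. These generate $\mathcal D$, so the submodule is all of $\widetilde V$. Now apply (W1). ∎

Lemma 4.1 and Proposition 4.3 give $\dim V\le\dim M\le\dim\widetilde V\le\dim V$. This completes the proof of Theorem A.

## 5. Infinitesimal twists

### 5.1 Proof of Theorem B

We first find a non-simple positive root $\beta$ such that
$$\beta-(\lambda_i+1)\alpha_i\ \text{ is neither a root nor }0,\quad\text{for every }i.\tag{3}$$
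Since $\Gamma$ is not in (L), one of the following cases holds.

- **$|J|\ge2$.** Take the sum of the simple roots along a path joining two nodes of $J$. Each vector in (3) then has disconnected support or coefficients of both signs.
- **$J=\{k\}$, where $\alpha_k$ is long and has coefficient at least $2$ in the highest root.** (In simply laced types all roots count as long.) Take $\beta$ of least height with $\alpha_k$-coefficient at least $2$. Minimality gives (3) for $i\ne k$. For $i=k$, the $\alpha_k$-string through $\beta$ has at most two roots.
- **$\Gamma=F_{4,3}$.** Take $\beta=\alpha_1+2\alpha_2+3\alpha_3+\alpha_4$. None of $0231$, $1131$, $1211$, $1230$ is a root.

By (3) and the root string property, $\lambda-\beta$ is dominant.

In characteristic zero, for dominant $\mu$, the multiplicity of $V(\mu)$ in $\mathfrak g\otimes V(\lambda)$ is
$$\dim\{x\in\mathfrak g_{\mu-\lambda}:(\operatorname{ad}e_i)^{\lambda_i+1}x=0\text{ for all }i\}$$
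by [PRV]. So (3) gives a surjection $\mathfrak g_{\mathbb Q}\otimes V_{\mathbb Q}\to V_{\mathbb Q}(\lambda-\beta)$. The image of $\mathfrak g_{\mathbb Z}\otimes V_{\mathbb Z}$ is an admissible lattice. Tensoring with $K$ gives a surjective $G$-map
$$\varphi:\mathfrak g\otimes V\to V',$$
where $V'$ has the character of $V(\lambda-\beta)$.

Let $\mathfrak p_i=\operatorname{Lie}P_i$. The support of $\beta$ contains a node other than $i$, so no weight of $\mathfrak p_i\otimes V_i$ is $\le\lambda-\beta$. Hence
$$\varphi(\mathfrak p_i\otimes V_i)=0.\tag{4}$$

We may assume $\Omega\neq0$, so that $K$ is infinite. Make $K\oplus\Omega$ a ring with $\Omega^2=0$. The group
$$G(K\oplus\Omega)=(\Omega\otimes\mathfrak g)\rtimes G(K)$$
acts on $Y=V\oplus(\Omega\otimes V')$, with $\eta\otimes x$ acting by
$$(y,y')\mapsto\big(y,\ y'+\eta\otimes\varphi(x\otimes y)\big).$$
Let $G(K)$ act on $Y$ through the ring homomorphism $a\mapsto a+da$. By (4), the action of $P_i(K)$ on $V_i$ is unchanged by this twist. So (U) gives a map $M\to Y$.

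The subfield $K_0=\ker d$ is infinite, because it contains $\mathbb Q$ or $K^p$. The action of $G(K_0)$ is untwisted, so the image of $M$ contains $V$.

Root elements with parameter $a$, and the elements $\alpha_i^\vee(a)$, acquire the components $da\otimes e_\gamma$ and $a^{-1}da\otimes h_i$ in $\Omega\otimes\mathfrak g$, where $e_\gamma$ is the corresponding root vector. These components span $\Omega\otimes\mathfrak g$. So the image also contains $\Omega\otimes V'$, and $M\to Y$ is onto. ∎

### 5.2 Proof of Theorem C

Let $W=W_d(\lambda)$ and $R_+=(t_1,\dots,t_d)$.

**A presentation of $W$.** We claim that, as an $\mathfrak n\otimes R$-module, $W$ is presented by
$$(f_i\otimes R_+)w=0,\qquad f_i^{\lambda_i+1}w=0.\tag{5}$$

Let $Z$ be the module defined by only the first two defining relations of $W$. It is free of rank one over the enveloping algebra $\mathbf U(\mathfrak n\otimes R)$. Its $\mathfrak p_i\otimes R$-submodule $\mathbf U(f_i\otimes R)w$ maps onto $V_i$ by evaluation at $0$. The kernel is generated over $\mathbf U(f_i\otimes R)$ by the vectors in (5), and it is stable under $(\mathfrak h\oplus\mathfrak n^+)\otimes R$.

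So the $\mathfrak n\otimes R$-submodule of $Z$ generated by all the vectors in (5) is a $\mathfrak g\otimes R$-submodule. It is generated as such by the $f_i^{\lambda_i+1}w$, because for $a\in R_+$ we have
$$(h_i\otimes a)f_iw=(e_i\otimes a)f_i^2w=-2(f_i\otimes a)w .$$
This proves the claim. As in Lemma 3.2, the ideal $\mathfrak g\otimes R_+^c$ kills $w$, and hence kills $W$.

**Upper bound.** Choose a transcendence basis $x_1,\dots,x_d$ of $K$. Taylor expansion in the corresponding derivations gives a ring homomorphism
$$\tau:K\to R/R_+^c,\qquad \tau(a)=\sum_{\mathbf m}\frac{\partial^{\mathbf m}a}{\mathbf m!}\,t^{\mathbf m}.$$
The induced map $A/\mathfrak m^c\to R/R_+^c$ sends $1\otimes x_l-x_l\otimes1$ to $t_l$. These elements give a basis of $\mathfrak m/\mathfrak m^2$, so they generate the $K$-algebra $A/\mathfrak m^c$. The map is therefore an isomorphism.

By Lemma 3.2 and (5), $\operatorname{gr}M$ is a quotient of $W$. By Lemma 3.1, $\dim M\le\dim W$.

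**Lower bound.** The module $W$ is finite-dimensional and graded by degree in the $t_l$, so $\mathfrak g\otimes R_+$ acts nilpotently. Hence the action integrates to
$$G(R/R_+^c)=\exp(\mathfrak g\otimes R_+/R_+^c)\rtimes G(K).$$
Let $G(K)$ act on $W$ through $\tau$. The copy of $V_i$ generated by $w$ is killed by $\mathfrak p_i\otimes R_+$. So (U) gives a map $M\to W$.

Its image is stable under the logarithms $e_\gamma\otimes\tau(a)$ of the root elements. Since $\tau(K)$ spans $R/R_+^c$ over $K$, the image is all of $W$. Thus $M\cong W$.

Finally, for the orthogonal weights in the theorem, [CFK, §7] gives
$$W_d(\omega_k)\cong\bigoplus_{0\le j\le k/2}V(\omega_{k-2j})^{\oplus\binom{d+j-1}{j}}$$
as $\mathfrak g$-modules over $\mathbb C$, where $\omega_0=0$. The presentation of $W$ is defined over $\mathbb Q$, so its dimension is the same over $K$. ∎

## 6. Orthogonal Grassmannians

Let $E$ be a finite-dimensional nondegenerate quadratic space of Witt index $n>k$. Here nondegenerate means that the radical of the polar form contains no nonzero singular vector.

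A *pencil* consists of the $k$-spaces between a fixed $(k-1)$-space and a fixed totally singular $(k+1)$-space. Let $M_k(E)$ be generated by symbols $[w]$, where $w$ runs over the Plücker vectors of totally singular $k$-spaces, subject to linearity on pencils. Put $[0]=0$ and $M_0(E)=K$.

This is the universal cover of the Plücker embedding. For split $E$ it equals $M$, because the map $V\to\bigwedge^kE$ given by (W1) is bijective on the cone of points and linear on lines.

The natural embedding of a nondegenerate quadric of Witt index at least $2$ is relatively universal ([T, §8.6], [CGP2]; a grid is generated by four points). Let $w_0$ represent a totally singular $(k-1)$-space $W_0$. Applying this fact to $W_0^\perp/W_0$, we see that the map $x\mapsto[w_0\wedge x]$ on singular vectors extends to a linear map
$$W_0^\perp\to M_k(E),\qquad x\mapsto[w_0;x].$$

**Lemma 6.1.** Let $H\subset E$ be a nondegenerate hyperplane with the same Witt index $n>k\geq1$.

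(a) $\dim M_k(E)\le\dim M_k(H)+\dim M_{k-1}(H)$.

(b) If $E=H\oplus Ke$ with $e\perp H$, then $M_k(H)\to M_k(E)$ is injective.

*Proof.* Let $Y\subset H$ be totally singular of dimension at most $k$. Then $Y^\perp\not\subset H$, by a dimension count. Both $Y^\perp$ and $Y^\perp\cap H$ contain a hyperbolic plane, so both are spanned by singular vectors.

(a) Write $H=\ker\ell$, and let $C$ be the cokernel of $M_k(H)\to M_k(E)$. For $W_0\subset H$, the class of $[w_0;x]$ in $C$ vanishes when $x\in H$. So it equals $\ell(x)\psi(w_0)$ for a unique $\psi(w_0)\in C$. The elements $\psi(w_0)$ span $C$.

Suppose $W_0$ runs through a pencil inside a $k$-space $Y\subset H$. Choose a singular $x\in Y^\perp$ with $\ell(x)=1$. Then $\psi(w_0)$ is the class of $[w_0\wedge x]$, which is linear on the pencil. Thus $\psi$ induces a surjection $M_{k-1}(H)\to C$.

(b) Let $x\mapsto x'$ be the projection onto $H$ along $e$. For $W_0\subset H$, set
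$$\rho(w_0\wedge x)=[w_0;x']\in M_k(H).$$
This is well defined. For a $k$-space inside $H$ it is the symbol of that space. For any other $k$-space, $W_0$ is its intersection with $H$.

Consider a pencil with fixed $(k-1)$-space $X$. If $X\subset H$, then $\rho$ is linear on the pencil by definition. Otherwise fix $x\in X\setminus H$. The members of the pencil are the $w_0\wedge x$, with $w_0$ in a pencil inside a $k$-space $Y\subset H$. Write $x'=\sum x_l$ with singular vectors $x_l\in Y^\perp\cap H$. Then
$$\rho(w_0\wedge x)=\sum_l[w_0\wedge x_l],$$
and each term is linear in $w_0$. So $\rho$ defines a retraction $M_k(E)\to M_k(H)$. ∎

**Proposition 6.2.** If $H$ is the hyperbolic space of dimension $8$ over $\mathbb F_2$, then $\dim M_3(H)\ge57$.

*Proof.* Write $H=X^*\oplus X$, with $X=\mathbb F_2^4$ and $Q(e,\xi)=e(\xi)$. Call totally singular $3$-spaces *planes* and totally singular $4$-spaces *solids*. The planes in a solid $L$ correspond to the nonzero elements of $L^*$. So $M_3(H)^*$ is the space of functions on planes that are linear on each $L^*$.

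The *type* of a subspace is the dimension of its intersection with $X$. A plane of type $s$ lies in exactly two solids, of types $s$ and $s+1$.

For $a\in\bigwedge^2X$ and a subspace $Z\subset X$, put
$$L_a(Z)=\{(e,\iota_ea):e\in X^*,\ e|_Z=0\},$$
where $\iota_e$ is contraction. The solids of type $s$ are the spaces $Z+L_a(Z)$ with $\dim Z=s$. The planes of type $s$ are the spaces $Z+L_a(Z')$, with $Z\subset Z'$ of dimensions $s$ and $s+1$.

Let $\phi(a;\xi)$ be a function that is linear in $\xi\in X$ and of degree at most $2$ in $a$. Its second difference in $a$ is an alternating bilinear form $b(a,a';\xi)$. Suppose that
$$b(\xi\wedge\eta,\ \xi\wedge\eta';\ \xi)=0\qquad\text{for all }\xi,\eta,\eta'\in X.\tag{6}$$

Define $f(L_a(\langle\xi\rangle))=\phi(a;\xi)$. This function is linear on every solid of type $0$. We extend it one type at a time. Each plane of type $s$ receives its value from its unique solid of type $s$.

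*Type 1.* The planes of type $0$ in $L=\langle\xi\rangle+L_a(\langle\xi\rangle)$ are the $L_{a+\xi\wedge\eta}(\langle\xi\rangle)$. They form an affine hyperplane of $L^*$, on which $f$ is affine by (6). So $f$ extends linearly to $L^*$, with
$$f\big(\langle\xi\rangle+L_a(\langle\xi,\eta\rangle)\big)=\phi(a+\xi\wedge\eta;\xi)+\phi(a;\xi).\tag{7}$$

*Type 2.* Let $L=Z+L_a(Z)$ with $Z=\langle\xi,\eta\rangle$. Every complement of $Z$ in $L$ has the form $L_{a'}(Z)$. By (7) and linearity in $\xi$, the values on the three planes of $L$ through such a complement sum to zero.

Write $L^*=Z^*\oplus L_a(Z)^*$, and let $f_1,f_2,f_3$ be the restrictions of $f$ over the three nonzero elements of $Z^*$. We have just shown that
$$f_1(x)+f_2(y)+f_3(x+y)=0\quad\text{for all }x,y.$$
Hence the $f_i$ are affine with a common linear part, and their constant terms sum to zero. So $f$ extends linearly to $L^*$.

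Let $Y=\langle\xi,\eta,\zeta\rangle$ have dimension $3$. The plane $Z+L_a(Y)$ forms a pencil with $\langle\xi\rangle+L_a(Z)$ and $\langle\xi\rangle+L_{a+\eta\wedge\zeta}(Z)$. Therefore
$$f\big(Z+L_a(Y)\big)=b(\eta\wedge\xi,\ \eta\wedge\zeta;\ \xi).\tag{8}$$

*Types 3 and 4.* In the solid $Y+L_a(Y)$, formula (8) shows that the value of a plane of type $2$ depends only on its intersection $Z$ with $Y$. The three spaces $Z$ containing $\eta$ give the values $b(\eta\wedge\xi,\eta\wedge\zeta;\xi')$ for $\xi'=\xi,\ \zeta,\ \xi+\zeta$. These sum to zero. So setting $f(Y)=0$ makes $f$ linear on this solid, and also on the solid $X$.

Thus every $\phi$ satisfying (6) extends to an element of $M_3(H)^*$ that vanishes on the planes in $X$. It remains to count these functions.

The functions $\phi$ of degree at most $1$ in $a$ form a space of dimension $4+24$. The possible forms $b$ form a space of dimension $\binom62\cdot4=60$.

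Let $p_{ij}$, $p'_{ij}$ and $y_{ijk}$ be the coordinates of $\xi\wedge\eta$, $\xi\wedge\eta'$ and $\xi\wedge\eta\wedge\eta'$. Expanding determinants gives
$$p_{ij}p'_{kl}+p_{kl}p'_{ij}=\xi_iy_{jkl}+\xi_jy_{ikl}.$$
So the left side of (6), as a function on $X^3$, lies in the span of the $40$ functions $\xi_i\xi_jy_{\hat l}$ with $i\le j$. Here $y_{\hat l}$ is the coordinate omitting $l$.

These functions satisfy five independent relations:
$$\xi_i\sum_l\xi_ly_{\hat l}=0\quad(1\le i\le4),\qquad \sum_l\xi_l^2y_{\hat l}=0 .$$
The last one holds because $\xi_l^2=\xi_l$ in $\mathbb F_2$. Hence (6) imposes at most $35$ conditions. We obtain at least $4+24+25=53$ independent elements of $M_3(H)^*$ that vanish on the planes in $X$.

The Plücker coordinates give four further elements whose restrictions to the planes in $X$ are independent. So $\dim M_3(H)\ge57$. ∎

**Proof of Theorem D.** The case $n=2$ is the classical fact quoted above, so let $n\ge3$.

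Suppose $\Omega=0$ and $K\ne\mathbb F_2$. For a hyperbolic space of dimension $2n$, the $k$-Grassmannian is $D_{n,k}$ if $k\le n-2$, and $D_{n,\{n-1,n\}}$ if $k=n-1$; here $D_3=A_3$. The nodes $n-1$ and $n$ are not adjacent. So Theorem A gives $\dim M_k=\binom{2n}k$ for all $k<n$.

Any $E$ of Witt index $n$ is reached from a hyperbolic subspace of dimension $2n$ by adding one dimension at a time. Lemma 6.1(a) and Pascal's rule give
$$\dim M_k(E)\le\binom{\dim E}{k}.$$
For $B_{n,k}$ this bound is the dimension of the Weyl module, so $M=V$ in every characteristic. If $\operatorname{char}K\ne2$, the Plücker vectors span $\bigwedge^kE$ for every $E$ [CGP1, Theorem 1]. This proves the last assertion of the theorem.

If $\Omega\ne0$, Theorem B shows that $M\ne V$ for every $B_{n,k}$ with $2\le k<n$.

Finally, let $K=\mathbb F_2$ and let $E=H\perp Ke$ be the split space of dimension $9$. The planes inside $H$ form a single orbit under the subgroup of type $D_4$. For this subgroup, $v^+$ is a highest weight vector of weight $\omega_3+\omega_4$. By (W1), these planes span a subspace of dimension at most $56$ in the Weyl module of $B_4$.

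By Lemma 6.1(b) and Proposition 6.2, they span a subspace of dimension at least $57$ in $M$. So the surjection $M\to V$ has a nonzero kernel, and $\dim M\ge\binom93+1=85$. ∎

## 7. Cases not covered

We have not treated type $G_2$. When $\Omega=0$, the cases excluded by Theorem A are not decided here, except as stated in Theorem D. They include most geometries over $\mathbb F_2$, and $F_{4,2}$ and $F_{4,3}$ over $\mathbb F_3$ or in characteristic $2$. Over imperfect fields, Theorem B gives only a lower bound for $\dim M$. Proposition 6.2 shows that the value $q_0=3$ in Theorem A cannot be lowered.
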